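\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{exm}{Example}

\newcommand{\p}[1]{\mathcal{#1}}
\newcommand{\s}[1]{\mathbf{#1}}

\title[The complementary weighted branching rule]{The complementary weighted branching rule:\\ A proof by random heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka's complementary weighted branching rule is a multivariate identity for the hooks of a Young diagram. We give a one-page proof from first principles. If people of distinct heights stand in a line, each facing left or right, there is exactly one place in the line from which only faces can be seen. For random heights, the terms of the rule are the probabilities of the possible places.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

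The number $f^\lambda$ of standard Young tableaux of shape $\lambda$ satisfies two basic recursions, one for removing a square and one for adding a square. The hook-length formula turns each of them into an identity for hook lengths. Our subject is the weighted form of the second identity.

\medskip

Fix a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of $n$. Its \emph{diagram} $[\lambda]$ consists of the squares $(i,j)$ with $1\le i\le \ell$ and $1\le j\le\lambda_i$, with rows numbered from the top. We write $\lambda'_j$ for the length of column $j$, and $h_{ij}=\lambda_i+\lambda'_j-i-j+1$ for the \emph{hook length} of $(i,j)\in[\lambda]$. An \emph{outer corner} is a square $\s c\notin[\lambda]$ such that $[\lambda]\cup\{\s c\}$ is the diagram of a partition $\lambda+\s c$. The set of outer corners is denoted by $\p C'[\lambda]$.

\medskip

Frame, Robinson and Thrall \cite{FRT} proved that $f^\lambda=n!/\prod h_{ij}$. With this formula, the recursion $(n+1)f^\lambda=\sum_{\s c}f^{\lambda+\s c}$, which underlies the identity $\sum_{\lambda\vdash n}(f^\lambda)^2=n!$, becomes the \emph{complementary branching rule}
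\begin{equation} \label{classical}
\sum_{(r,s)\in\p C'[\lambda]}\ \prod_{i=1}^{r-1}\frac{h_{is}}{h_{is}+1}\ \prod_{j=1}^{s-1}\frac{h_{rj}}{h_{rj}+1}=1.
\end{equation}

Greene, Nijenhuis and Wilf treated the removal of a square \cite{GNW1} and the addition of a square \cite{GNW2} by hook walks. Ciocan-Fontanine, Konvalinka and Pak \cite{CKP} introduced row and column weights into the first rule, and Konvalinka \cite{Kon} did the same for \eqref{classical}. He gave three proofs: by a bijection, by weighted hook walks, and by a reduction to \cite{CKP}. There is also an algebraic approach to such identities, which began with Vershik \cite{Ver} and was developed by means of interpolation and partial fractions by Kirillov \cite{Kir}, Kerov \cite{Ker2} and Bandlow \cite{Ban}.

\medskip

The proof given here reads the weighted rule as it stands. Every factor is the probability of an event, the events within one term are independent, and the terms describe disjoint cases that cover all possibilities. There is no sum over walks, no bijection to invert, and no telescoping or interpolation.

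\medskip

We state the rule and its three variants in Section \ref{formulas}, and prove the rule in Section \ref{proof}. Section \ref{variants} obtains the variants from the same construction. Section \ref{final} compares the argument with earlier ones and credits its ingredients.

\section{The formulas} \label{formulas}

Let $x_1,\ldots,x_\ell,y_1,\ldots,y_{\lambda_1}$ be commuting variables. For $(i,j)\in[\lambda]$, put
$$w_{ij}=x_i+\ldots+x_{\lambda'_j}+y_j+\ldots+y_{\lambda_i}.$$
The following is \cite[Theorem 1]{Kon}.

\begin{thm}[Complementary weighted branching rule] \label{main}
For every partition $\lambda$,
\begin{align*}
\prod_{(i,j)\in[\lambda]}w_{ij}=\sum_{(r,s)\in\p C'[\lambda]}\ \Bigg[\prod_{\substack{(i,j)\in[\lambda]\\ i\ne r,\ j\ne s}}w_{ij}\Bigg]
&\cdot\prod_{i=1}^{r-1}\left(x_{i+1}+\ldots+x_{r-1}+y_s+\ldots+y_{\lambda_i}\right)\\
&\cdot\prod_{j=1}^{s-1}\left(x_r+\ldots+x_{\lambda'_j}+y_{j+1}+\ldots+y_{s-1}\right).
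\end{align*}
\end{thm}

If $(r,s)$ is an outer corner, then column $s$ has $r-1$ squares and row $r$ has $s-1$ squares. The factors in the last two products are therefore $w_{is}-x_i$ and $w_{rj}-y_j$. After division by its left-hand side, the theorem reads
\begin{equation} \label{sum}
\sum_{(r,s)\in\p C'[\lambda]}P_{rs}=1,\qquad\text{where}\quad
P_{rs}=\prod_{i=1}^{r-1}\left(1-\frac{x_i}{w_{is}}\right)\prod_{j=1}^{s-1}\left(1-\frac{y_j}{w_{rj}}\right).
\end{equation}
When all variables equal $1$, we have $w_{ij}=h_{ij}+1$ and recover \eqref{classical}.

\medskip

To state the variants, put
$$a_{rs}=x_r+\ldots+x_\ell+y_1+\ldots+y_{s-1},\qquad b_{rs}=x_1+\ldots+x_{r-1}+y_s+\ldots+y_{\lambda_1}.$$

\begin{thm} \label{three}
With $(r,s)$ running over $\p C'[\lambda]$, $1\le p\le\ell$ and $1\le q\le\lambda_1$,
$$\sum_{(r,s)}a_{rs}P_{rs}=\sum_p x_p,\qquad
\sum_{(r,s)}b_{rs}P_{rs}=\sum_q y_q,\qquad
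\sum_{(r,s)}a_{rs}b_{rs}P_{rs}=\sum_{(p,q)\notin[\lambda]}x_py_q.$$
\end{thm}

Here $a_{rs}$ is $w_{r1}$ if $s>1$ and $0$ otherwise, while $b_{rs}$ is $w_{1s}$ if $r>1$ and $0$ otherwise. Multiplying the three identities by the product of the $w_{ij}$ with $j\ne1$, with $i\ne1$, and with $i,j\ne1$, respectively, gives formulas (3), (4) and (5) of \cite{Kon}.

\section{Proof of the complementary weighted branching rule} \label{proof}

Suppose that $N\ge0$ people of distinct heights stand in a line, each facing left or right. The line has $N+1$ \emph{gaps}, counting the ends. A person is \emph{visible} from a gap if nobody taller stands between that person and the gap. A gap is \emph{good} if everybody visible from it faces it.

\begin{lemma} \label{unique}
Exactly one gap is good.
\end{lemma}

\begin{proof}
This is clear for $N=0$. Otherwise, assume by symmetry that the tallest person $t$ faces right. Since $t$ is visible from every gap, no gap to the left of $t$ is good. For a gap to the right of $t$, the person $t$ faces the gap and hides everybody further left. So the good gaps are exactly those of the shorter line to the right of $t$, and induction applies.
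\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The theorem is a polynomial identity, so it suffices to prove \eqref{sum} when all $x_i$ and $y_j$ are positive integers.

\medskip

\emph{The line.} Follow the staircase boundary of $[\lambda]$ from its bottom left end to its top right end, and build a line of people from left to right as follows. For the east step below column $j$, add a group $Y_j$ of $y_j$ people facing left. For the north step at the end of row $i$, add a group $X_i$ of $x_i$ people facing right. If $(i,j)\in[\lambda]$, the stretch from $Y_j$ to $X_i$ inclusive is made up of the groups $Y_j,\ldots,Y_{\lambda_i}$ and $X_{\lambda'_j},\ldots,X_i$, so it contains $w_{ij}$ people. Give the people independent heights, uniform in $[0,1]$. These are distinct with probability $1$.

\medskip

The neighbors of a gap are visible from it. Hence a gap can be good only if it is at an end of the line, or has an $X$-group directly on its left and a $Y$-group directly on its right. On the boundary, these places are the top left vertices of the outer corners. By Lemma \ref{unique}, it remains to show that the gap $g$ at the outer corner $(r,s)$ is good with probability $P_{rs}$.

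\medskip

\emph{The factors.} The groups facing away from $g$ are $X_1,\ldots,X_{r-1}$ on its right and $Y_1,\ldots,Y_{s-1}$ on its left. So $g$ is good if and only if all of the events
\begin{align*}
A_i&=\{\text{nobody in $X_i$ is visible from $g$}\},\qquad 1\le i<r,\\
B_j&=\{\text{nobody in $Y_j$ is visible from $g$}\},\qquad 1\le j<s,
\end{align*}
occur. The stretch from $g$ to the far end of $X_i$ begins with $Y_s$, so it contains $w_{is}$ people. The event $A_i$ fails exactly when the tallest of them is one of the $x_i$ members of $X_i$. Thus $\Pr(A_i)=1-x_i/w_{is}$, and in the same way $\Pr(B_j)=1-y_j/w_{rj}$.

\medskip

\emph{Independence.} Permuting the heights of the people between $g$ and $X_i$ preserves both the distribution and the event $A_i$. Hence $A_i$ is independent of the relative order of these heights, and this order determines $A_{i+1},\ldots,A_{r-1}$. It follows that $A_1,\ldots,A_{r-1}$ are independent. The same holds for $B_1,\ldots,B_{s-1}$, and the two families depend on disjoint sets of people. Therefore $g$ is good with probability $\prod_i\Pr(A_i)\prod_j\Pr(B_j)=P_{rs}$.
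\end{proof}

\begin{exm}
For $\lambda=3211$ the line is
$$\big|\ \overleftarrow{Y_1}\ \overrightarrow{X_4}\ \overrightarrow{X_3}\ \big|\ \overleftarrow{Y_2}\ \overrightarrow{X_2}\ \big|\ \overleftarrow{Y_3}\ \overrightarrow{X_1}\ \big|$$
with bars at the outer corners $(5,1)$, $(3,2)$, $(2,3)$, $(1,4)$. The second bar is good when $Y_1$, $X_2$ and $X_1$ are hidden from it. This has probability
$$P_{32}=\frac{x_3+x_4}{x_3+x_4+y_1}\cdot\frac{y_2}{y_2+x_2}\cdot\frac{y_2+x_2+y_3}{y_2+x_2+y_3+x_1}.$$
If every group is a single person, the four bars are good with probabilities $\frac8{35}$, $\frac14$, $\frac15$ and $\frac9{28}$, whose sum is $1$.
\end{exm}

\section{Proof of the variants} \label{variants}

For a gap $g$, let $a(g)$ and $b(g)$ be the numbers of people to its left and to its right. The variants compute the expectations of $a$, $b$ and $ab$ at the good gap.

\begin{lemma} \label{moments}
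Take any line with fixed directions and independent uniform heights, and let $P(g)$ be the probability that $g$ is good. Then:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\sum_g a(g)P(g)$ is the number of people facing right;
\item $\sum_g b(g)P(g)$ is the number of people facing left;
\item $\sum_g a(g)b(g)P(g)$ is the number of pairs of people, adjacent or not, who face each other.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (c). For a person $u$ to the left of $g$ and a person $v$ to the right of $g$, let $P_{uv}(g)$ be the probability that $g$ is good in the shorter line strictly between $u$ and $v$. Let $T$ be the event that $u$ is the tallest person to the left of $g$ and $v$ is the tallest to the right. Its probability is $1/(a(g)b(g))$.

The event $T$ is preserved by permuting the heights between $u$ and $g$, and by permuting those between $g$ and $v$. So it is independent of the pair of relative orders in these two stretches, and this pair decides whether $g$ is good in the shorter line. When $T$ occurs, $g$ is good in the whole line if and only if $u$ and $v$ face each other and $g$ is good in the shorter line. Consequently
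$$a(g)b(g)P(g)=\sum_{u,v}P_{uv}(g),$$
where the sum is over the pairs who face each other across $g$. This also holds if $g$ is an end of the line, since both sides are then $0$. Now sum over $g$. By Lemma \ref{unique}, each pair facing each other contributes $1$.

For (a), condition only on the tallest person $u$ to the left of $g$. The same argument gives $a(g)P(g)=\sum_uP_u(g)$, where $u$ runs over the people to the left of $g$ who face right, and $P_u(g)$ is the probability that $g$ is good in the line to the right of $u$. Summing over $g$ proves (a), and (b) is its mirror image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
After clearing denominators the identities are polynomial, so we may again take the variables to be positive integers. Apply Lemma \ref{moments} to the line of Section \ref{proof}. The gap at the outer corner $(r,s)$ has $a(g)=a_{rs}$, $b(g)=b_{rs}$ and $P(g)=P_{rs}$, and all other gaps have $P(g)=0$. There are $\sum x_p$ people facing right and $\sum y_q$ facing left. Finally, the members of $X_p$ and $Y_q$ face each other exactly when $X_p$ stands to the left of $Y_q$, that is, when $q>\lambda_p$.
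\end{proof}

\section{Relation to earlier proofs} \label{final}

The bijective proof in \cite[\S3]{Kon} runs a walk on a labeled diagram and moves the labels in two rounds. To invert the map, one has to reconstruct the walk. The proof in \cite[\S\S4--5]{Kon} uses an inductive formula for the probability that a walk has given projections, sums it over all projections, and rearranges the result by telescoping. The proof in \cite[\S6]{Kon} assumes the weighted rules of \cite{CKP}. None of these steps is needed in Section \ref{proof}.

\medskip

The shortest earlier route that we know is by partial fractions. Kerov carries it out for unit weights, and for weights that are constant on rows and constant on columns, in \cite[\S2 and Lemmas 4.3, 7.2]{Ker2}. It adapts to arbitrary weights. One passes to the weighted contents $\alpha_1,\ldots,\alpha_d$ of the outer corners and $\beta_1,\ldots,\beta_{d-1}$ of the removable corners, and splits the products in $P_{rs}$ into blocks of equal rows and equal columns. One then telescopes each block, recognizes the result as a residue of $\prod(z-\beta_k)/\prod(z-\alpha_k)$, and sums the residues. Our proof dispenses with the change of variables, the cancellation and the auxiliary rational function. It also gives a meaning to every individual factor of \eqref{sum}.

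\medskip

The ingredients are classical. The independence step is the standard argument for R\'enyi's theorem on records \cite{Ren}, applied to groups of observations; see \cite{Nev} for weighted versions. Splitting a sequence at its maximum, as in Lemma \ref{unique}, is the construction of the Cartesian tree \cite{Vui}. The use of records to describe paths in random search trees goes back at least to Devroye \cite{Dev}. Deducing a hook walk formula for arbitrary side lengths from the integer case appears in \cite[\S4.2]{Rom}.

\medskip

The random process behind the proof is also known. With random heights, the recursion in Lemma \ref{unique} repeatedly chooses a uniformly random person and keeps the part of the line in front of that person. This is a discrete form of Kerov's interval shrinkage \cite{Ker1}, and is essentially the walk of \cite{GNW2} and \cite[\S3]{Kon}. What we have not seen in earlier work on hook identities is the idea of drawing all the heights in advance and describing the end point by visibility. This description makes the probability of each end point a product at once, without reference to the path that leads there.

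\end{document}
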